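# Poisson return times for φ-mixing systems by comparison with coin tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haydn and Psiloyenis used the Chen–Stein method to prove a Poisson law, with error bounds, for visits to unions of cylinders in φ-mixing systems. We give a one-page proof that uses only the definition of mixing, a union bound and an induction. The resulting bound is stronger: it holds in total variation, has absolute constants, and omits three large factors. The original inequality needs small corrections as printed, which we identify and show to be necessary. The same argument gives the corresponding theorem for Markov towers.

## 1. Background and result

### Setting

Let $T$ preserve a probability measure $\mu$ on $\Omega$, and let $\mathcal A$ be a finite or countable measurable partition. Put
$$\mathcal A^n=\bigvee_{j=0}^{n-1}T^{-j}\mathcal A,\qquad \mathcal F_n=\sigma(\mathcal A^n),\qquad \mathcal F=\sigma\Big(\bigcup_n\mathcal F_n\Big).$$
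The measure is *(right) φ-mixing* if, for a non-increasing sequence $\phi(g)\to0$,
$$|\mu(G\cap T^{-N-g}B)-\mu(G)\mu(B)|\le\phi(g)\,\mu(B)\tag{1}$$
for all $N\ge1$, $g\ge0$, $G\in\mathcal F_N$ and $B\in\mathcal F$. It is *left φ-mixing* if this holds with $\phi(g)\mu(G)$ on the right. In [HP] the condition is displayed for cylinders $G$ but used for unions of cylinders; (1) is the standard form, as stated in [HY].

Fix $A\in\mathcal F_n$ with $p=\mu(A)>0$. Let $I_j=1_A\circ T^j$ and $W_m=I_1+\dots+I_m$. Let $\tau_A^k$ be the $k$-th time $j\ge1$ at which $I_j=1$. Write $A_w$ for the smallest set in $\mathcal F_w$ containing $A$, and put
$$r_A=\min\{j\ge1:A\cap T^{-j}A\ne\emptyset\},\qquad 
\delta_A(j)=\min_{1\le w\le j\wedge n}\{\mu(A_w)+\phi(j-w)\}.$$
The quantity to be estimated is
$$D(k,t)=\Big|\mu\big(\tau_A^k>t/p\big)-\sum_{i<k}e^{-t}\frac{t^i}{i!}\Big|.$$

### The theorem of Haydn and Psiloyenis

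The main theorem of [HP] (Theorem 1; numbering follows the arXiv version) reads
$$D(k,t)\le C_1\,t\,(t\vee1)\,|\log p|\,\inf_{\Delta>0}Q(\Delta),\qquad 
Q(\Delta)=\Delta p+\sum_{j=r_A}^{\Delta}\delta_A(j)+\frac{\phi(\Delta)}{p}.\tag{2}$$

Taken literally, (2) is false; see Section 3. It needs three corrections.

- Since $A$ depends on $n$ coordinates, discarding $\Delta$ indicators leaves a gap of $\Delta+1-n$ coordinates, not $\Delta$.
- Rounding $t/p$ to an integer costs $O(p)$. The proof in [HP] notes this, but the statement omits it.
- The factor $|\log p|$ must be replaced by $L=1\vee|\log p|$.

With these corrections the theorem is
$$D(k,t)\le C_1\,t\,(t\vee1)\,L\,\inf_{\Delta\ge n}\Big(\Delta p+\sum_{j=r_A}^{\Delta}\delta_A(j)+\frac{\phi(\Delta+1-n)}{p}\Big)+O(p).\tag{2'}$$
The shift of the gap by $n$ also appears in the tower theorem of [HP] and in Kifer's version [K].

### Our result

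Write $d(X,Y)=\sup_E|\Pr(X\in E)-\Pr(Y\in E)|$ for total variation distance. Let $\mathrm{Po}(t)$ be a Poisson variable of mean $t$, and let $\xi_1,\xi_2,\dots$ be independent Bernoulli variables of mean $p$.

**Theorem 1.** *Assume (1). For an integer $\Delta\ge n$ put*
$$\varepsilon=\Delta p+\sum_{j=r_A}^{\Delta}\delta_A(j)+\phi(\Delta+1-n).$$

*(a) For every $m$,*
$$d\big((I_1,\dots,I_m),(\xi_1,\dots,\xi_m)\big)\le 2mp\,\varepsilon .$$

*(b) For $t>0$, put $m=\lfloor t/p\rfloor$ and $\rho=t-mp<p$. Then, for all $k$,*
$$D(k,t)\le d\big(W_m,\mathrm{Po}(t)\big)\le 3t\varepsilon+\rho .$$

*The same holds for left φ-mixing measures if, in the definition of $\delta_A$, the set $A_w$ is replaced by the smallest set $A^{(w)}\in T^{-(n-w)}\mathcal F_w$ containing $A$.*

Part (b) gives (2′) with $C_1=3$ and without the factors $t\vee1$, $L$ and $1/p$. No assumption is made on entropy, on the size of the partition or on the rate of mixing.

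### Previous proofs and what is new

For single cylinders, Abadi and Vergne [AV] obtained pointwise Poisson estimates. For unions of cylinders, the relevant approaches known to us are the following.

- **Chen–Stein directly.** The proofs in [HP] and, for α-mixing, in [HY] bound the solution of Stein's equation. They then decompose by the numbers of visits before and after a given visit, and decouple three blocks of time.
- **Chen–Stein by citation.** Kifer [K, Theorem 2.2] obtains a bound of the form (2′) for left φ-mixing, without the factors $t\vee1$ and $L$, and for more general observation times. His proof is short, but it rests on the Arratia–Goldstein–Gordon theorem [AGG] and a three-block mixing lemma from [KY]. The factor $1/p$ remains.
- **Replacement.** Chazottes and Collet [CC, Theorem 2.1] avoid Stein's method, and their argument is the closest to ours. They replace the summands of $W_m$ by independent ones, one at a time. They expand the hybrid sums binomially, estimate each value of the count separately, and treat boundary terms. A truncation at a level $M$ and a tail estimate finish the proof, and the main error terms are multiplied by $M$.
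- **Blocking.** Haydn and Park [HPa] obtain compound Poisson limits using blocks, generating functions and Cauchy estimates.

Our proof makes two simplifications.

1. We work with arbitrary events rather than values of the count. The induction then closes in one step, with no hybrid sums, summation over counts or truncation.
2. We condition on a visit at the end of the time interval, whereas Stein's method conditions on one in the middle. Only two blocks need to be separated, and (1) does so without division by $p$.

The ingredients are classical. Comparing conditioned with unconditioned statistics is the idea of Hirata, Saussol and Vaienti [HSV]. Step-by-step comparison with independent trials appears in Serfling [S], and is combined with a gap in [CC]. Step 3 below is Le Cam's inequality [LC]. Comparisons of the whole visit sequence with an independent one appear in [AGG], [K] and [BS]. What is new is the short self-contained proof and, as far as we know, the bound for unions of cylinders without the factor $1/p$.

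## 2. Proof of Theorem 1

**Step 1: a visit says little about earlier visits.** Fix $m\ge1$ and put $\mu'=\mu(\,\cdot\mid I_m=1)$. We claim that
$$|\mu'(G)-\mu(G)|\le\varepsilon\quad\text{for every event } G=\{(I_1,\dots,I_{m-1})\in E\}.\tag{3}$$

Define $G'$ in the same way as $G$, but with $I_i$ replaced by $0$ for $i\ge m-\Delta$. The events $G$ and $G'$ agree outside
$$U=\bigcup_{1\le j\le\Delta\wedge(m-1)}\{I_{m-j}=1\}.$$
Therefore
$$|\mu'(G)-\mu(G)|\le\mu(U)+\mu'(U)+|\mu'(G')-\mu(G')|.\tag{4}$$
Since $\{I_m=1\}=T^{-m}A$, condition (1) says that
$$|\mu'(H)-\mu(H)|\le\phi(m-N)\qquad(H\in\mathcal F_N,\ N\le m).\tag{5}$$

The three terms in (4) are bounded by the three terms of $\varepsilon$.

- By invariance, $\mu(U)\le\Delta p$.
- If $j<r_A$, then $\mu'(I_{m-j}=1)=0$. For any $j$ and $w\le j\wedge n$, the event $\{I_{m-j}=1\}$ is contained in $T^{-(m-j)}A_w\in\mathcal F_{m-j+w}$. By (5), its $\mu'$-measure is at most $\mu(A_w)+\phi(j-w)$. Hence $\mu'(U)\le\sum_{j=r_A}^\Delta\delta_A(j)$.
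- The event $G'$ is trivial or belongs to $\mathcal F_{m-\Delta-1+n}$. By (5), the last term is at most $\phi(\Delta+1-n)$.

This proves (3).

**Step 2: induction.** Put $p_1=p$ and $p_0=1-p$. Multiplying (3) by $p$ gives
$$|\mu(G\cap\{I_m=b\})-p_b\,\mu(G)|\le p\varepsilon$$
for $b=1$. It also holds for $b=0$, because the difference only changes sign.

Let $e_m$ be the distance in (a), with $e_0=0$. Put $X=(I_1,\dots,I_{m-1})$ and $Y=(\xi_1,\dots,\xi_{m-1})$. For $E\subset\{0,1\}^m$ let $E_b=\{x:(x,b)\in E\}$. Then
$$\mu\big((X,I_m)\in E\big)=\sum_{b=0}^1\mu(X\in E_b,\ I_m=b)$$
is within $2p\varepsilon$ of $\sum_bp_b\,\mu(X\in E_b)$. This average is within $e_{m-1}$ of
$$\sum_b p_b\Pr(Y\in E_b)=\Pr\big((Y,\xi_m)\in E\big).$$
Thus $e_m\le e_{m-1}+2p\varepsilon$, which proves (a).

**Step 3: from coins to Poisson.** The only point where the law of $\xi_1$ has more mass than that of $\mathrm{Po}(p)$ is $1$. Hence $d(\xi_1,\mathrm{Po}(p))=p-pe^{-p}\le p^2$. Total variation is subadditive over independent sums, so
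$$d\big(\xi_1+\dots+\xi_m,\mathrm{Po}(t)\big)\le mp^2+d\big(0,\mathrm{Po}(\rho)\big)\le mp^2+\rho.$$
Adding (a), and using $mp\le t$ and $p\le\varepsilon$, gives $d(W_m,\mathrm{Po}(t))\le3t\varepsilon+\rho$. Since $\{\tau_A^k>t/p\}=\{W_m<k\}$, part (b) follows.

**Left mixing.** Read $I_1,\dots,I_m$ from right to left. In Step 1, condition on $\{I_i=1\}\in\mathcal F_{i+n}$, let $G$ depend on $I_{i+1},\dots,I_m$, and replace $I_{i+1},\dots,I_{i+\Delta}$ by zeros. Then
$$G'\in T^{-(i+\Delta+1)}\mathcal F,\qquad 
\{I_{i+j}=1\}\subset T^{-(i+j)}A^{(w)}\in T^{-(i+n+j-w)}\mathcal F.$$
The gaps are again $\Delta+1-n$ and $j-w$, so all the estimates are unchanged. ∎

This completes the proof of the main theorem. The remaining sections discuss its printed form and derive further results of [HP].

## 3. The inequality as printed

### Recovering the unshifted form

Theorem 1 also gives (2) itself, with $\phi(\Delta)$ unshifted, once small values of $\Delta$ are excluded.

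**Corollary 2.** *For every integer $\Delta\ge r_A$,*
$$D(k,t)\le3\kappa\, t\,Q(\Delta)+\rho,\qquad \kappa=1+\frac{n-1}{\Delta-r_A+1}.$$
*In particular, if $p\le1/e$, then (2) holds with the infimum taken over integers $\Delta\ge r_A+n/|\log p|$. One may take $C_1=6$ for $t\in p\mathbb N$, $C_1=7$ for $t\ge1$, and $C_1=6+1/t$ in general.*

*Proof.* Apply Theorem 1 with $\Delta'=\Delta+n-1$. The mixing term is $\phi(\Delta)\le\phi(\Delta)/p$, and $\Delta'\le\kappa\Delta$. The function $\delta_A$ is non-increasing, so comparing numbers of terms gives
$$\sum_{j=r_A}^{\Delta'}\delta_A(j)\le\kappa\sum_{j=r_A}^{\Delta}\delta_A(j).$$
Hence $\varepsilon\le\kappa Q(\Delta)$. In the stated range, $\kappa\le2|\log p|$ and $\rho<p\le Q(\Delta)$. ∎

If $A$ is a single cylinder with $p\le1/e$, then $\kappa\le n=O(|\log p|)$ by (6) below. Every $\Delta\ge r_A$ is then allowed, with a constant that also depends on the system.

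### Why the corrections are necessary

**The logarithm.** For $A=\Omega$ the right side of (2) vanishes, while the left side does not.

**Rounding.** For $t<p$ we have $D(1,t)=1-e^{-t}\ge t/2$. If (2) held uniformly in $t$, then $|\log p|\inf Q$ could never be smaller than $1/(2C_1)$. In the next example it tends to $0$.

**The gap.** Inequality (2) fails even for cylinders in fair coin tossing, with $t=k=1$. Here (1) holds with $\phi=0$, and hence also with the strictly decreasing rate $\phi(g)=16^{-g}$.

For $r\ge2$, let $u$ be the word $0^{r-1}1$ and let $A=[uu]$. Then $p=4^{-r}$, and the only $j$ with $0<j<2r$ and $A\cap T^{-j}A\neq\emptyset$ is $j=r$. For $\Delta=r-1$ the sum in $Q(\Delta)$ is empty. With either choice of $\phi$, (2) would therefore give
$$D(1,1)=O(r^24^{-r}).$$

To see that this is false, put $B=A\setminus T^{-r}A\in\mathcal F_{3r}$. Then $\mu(B)=(1-2^{-r})p$ and $r_B\ge2r$. With $\phi=0$ we have $\delta_B(j)\le p$ for $j\ge2r$. Theorem 1, applied to $B$ with $\Delta=3r$ and $m=4^r$, gives
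$$\mu(\tau^1_B>m)=e^{-1+2^{-r}}+O(r4^{-r}).$$
If an orbit visits $A$ but not $B$ at times $1,\dots,m$, then its last such visit to $A$ is among the final $r$ times. Thus $\mu(\tau_A^1>m)\ge\mu(\tau_B^1>m)-rp$, and
$$D(1,1)\ge e^{-1}2^{-r}-O(r4^{-r}).$$
This contradicts (2) for large $r$.

## 4. Consequences

Steps 2 and 3 use only (3) and $p\le\varepsilon$, and inequality (4) needs no mixing assumption. So the conclusions of Theorem 1 hold for any $\varepsilon\ge p$ that bounds the right side of (4) for all $m$ and $G$.

### 4.1 Rates

Suppose $r_A>n/2$. Take $\Delta=2n$, and take $w=\lceil j/2\rceil$ in $\delta_A(j)$.

- If $\phi(w)$ and $\mu(A_w)$, $w\le n$, are $O(\vartheta^w)$ with $\vartheta<1$, then $\varepsilon=O(n\vartheta^{n/4})$.
- If they are $O(w^{-\beta})$, then $\varepsilon=O(n^{1-\beta})$.

This gives [HP, Theorem 2], with the rounding term $\rho$. Their hypothesis $|\log p|\le Kn^\eta$ is not needed, and their polynomial rate $n^{1+\eta-\beta}$ improves to $n^{1-\beta}$.

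### 4.2 Non-periodic points

We recall the exponential decay of cylinder measures [A], with its proof. Let $a_w$ be the largest measure of a $w$-cylinder, and suppose $a_1<1$. Choose $g_0$ with $\theta=a_1+\phi(g_0)<1$. Every $(w+g_0+1)$-cylinder lies in a set $C\cap T^{-1-g_0}C'$ with $C\in\mathcal A$ and $C'\in\mathcal A^w$. By (1),
$$a_{w+g_0+1}\le\theta a_w.\tag{6}$$

The next result is proved in [HP, Corollary 1] for summable $\phi$. We need no rate.

**Corollary 3.** *Assume (1), and assume that itineraries with respect to $\mathcal A$ separate points. Let $x$ be a non-periodic point whose $n$-cylinders $A_n(x)$ all have positive measure. Then, for $A=A_n(x)$ and every $t>0$,*
$$d\big(W_{\lfloor t/\mu(A)\rfloor},\mathrm{Po}(t)\big)\to0\qquad(n\to\infty).$$

*Proof.* The sequence $r_n=r_{A_n(x)}$ is non-decreasing. If it were eventually equal to $r$, the itinerary of $x$ would have period $r$, so $T^rx=x$. Hence $r_n\to\infty$. The itinerary contains two distinct atoms, both of positive measure, so $a_1<1$ and (6) applies.

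Fix $g\ge1$, take $n$ with $r_n>g$, and put $\Delta=n+g-1$. Up to a $\mu'$-null set, $U$ is contained in
$$\bigcup_{r_n\le j\le\Delta\wedge(m-1)}T^{-(m-j)}A_{j-g}(x),$$
which is empty or belongs to $\mathcal F_{m-g}$. Apply (5) once to this whole union. The right side of (4) is then at most
$$(n+g)a_n+\sum_{w\ge r_n-g}a_w+2\phi(g).$$
Let $n\to\infty$, using (6), and then let $g\to\infty$. ∎

### 4.3 Markov towers

We use the setting of [HP, Section 4]. The base $\Omega_0$ is partitioned into sets $\Omega_{0,i}$. On each of them the return time $R$ is constant, and $T^R$ is a bijection onto $\Omega_0$. The partition $\mathcal A$ consists of the levels above these sets.

Let $s(x,y)$ be the separation time, counted in returns to the base, with $s=0$ for points in different atoms. The finite reference measure $\nu$ has Jacobian $1$ except at returns, and for some $\gamma<1$,
$$\Big|\frac{JT^R(x)}{JT^R(y)}-1\Big|\le \mathrm{const}\cdot\gamma^{s(T^Rx,T^Ry)}\qquad(x,y\in\Omega_{0,i}).$$
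Let $\|f\|_\gamma$ be the supremum norm plus the Lipschitz constant with respect to $\gamma^s$. Let $\mathcal L$ be the transfer operator with respect to $\nu$.

As in [HP], we assume the following conclusions of Young [Y, Theorems 1 and 2] for mixing towers. The invariant density $h=d\mu/d\nu$ is bounded away from zero, $\|h\|_\gamma<\infty$, and
$$\|\mathcal L^gf-h\|_{L^1(\nu)}\le q(g)\|f\|_\gamma\tag{7}$$
for probability densities $f$. Here $q$ is the rate of decay of correlations.

Given $A\in\mathcal F_n$, let $S\supset A$ be a disjoint union of cylinders $C$, each of some length $\ell(C)\le r_A$, with $T^{\ell(C)}C=\Omega_0$. The set $\mathscr S(A)$ of [HP] is of this form.

**Corollary 4.** *For every $\Delta>n$, conclusions (a) and (b) of Theorem 1 hold with*
$$\varepsilon=K\Big(\Delta\,\mu(S)+\frac{q(\Delta-n)}{p}\Big),$$
*where $K\ge1$ depends only on the tower.*

For fixed $t$, this is [HP, Theorem 5] without the factor $\log m$.

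*Proof.* For an $N$-cylinder $C$ put $f_C=\mathcal L^N(h1_C)$. The map $T^N$ sends $C$ bijectively onto either $\Omega_0$ or a single atom. On this image $f_C$ equals $h/JT^N$ evaluated at the preimage in $C$, and elsewhere it vanishes. The logarithmic distortions at successive returns are bounded by a geometric series, and $\log h$ is Lipschitz. Hence
$$|f_C(x)-f_C(y)|\le K_1\gamma^{s(x,y)}f_C(x)\qquad(x,y\in T^NC).\tag{8}$$
We now bound the three terms of (4).

*First term.* We have $\mu(U)\le\Delta p\le\Delta\mu(S)$.

*Second term.* Let $C$ be one of the cylinders forming $S$. By (8), any two values of $f_C$ on $\Omega_0$ have ratio at most $1+K_1$. Since $\int f_C\,d\nu=\mu(C)$ and $h$ is bounded below, $f_C\le K_2\mu(C)h$. For $j\ge r_A$ it follows that
$$\mu(C\cap T^{-j}A)=\int f_C\,\big(1_A\circ T^{j-\ell(C)}\big)\,d\nu\le K_2\,\mu(C)\,p.$$
Summing over $C$ and over $r_A\le j\le\Delta$ gives $\mu'(U)\le K_2\Delta\mu(S)$.

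*Third term.* We may assume $0<\mu(G')<1$. Then $G'\in\mathcal F_N$ with $N=m-\Delta+n$. Put
$$f=\mathcal L^N(h1_{G'})=\sum_{C\in\mathcal A^N,\ C\subset G'}f_C.$$
We have $0\le f\le\mathcal L^Nh=h$. Summing (8) over $C$, for $x,y$ in a common atom, therefore gives $\|f\|_\gamma\le K_3$. Applying (7) to $f/\mu(G')$ yields
$$p\,|\mu'(G')-\mu(G')|=\Big|\int_A\big(\mathcal L^{\Delta-n}f-\mu(G')h\big)\,d\nu\Big|\le K_3\,q(\Delta-n).$$

Thus (3) holds with the stated $\varepsilon$, and Steps 2 and 3 finish the proof. ∎
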